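\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\partial}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\sco}{\mathop{\rm sco}\nolimits}
\newcommand{\wsco}{\mathop{\rm wsco}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}}

\begin{document}

\par\noindent{\LARGE\bf
A Short Proof of the Normal Form Theorem\\[1mm] for Singular Modules in Two Dimensions\par}

{\vspace{5mm}\par\noindent\hspace*{5mm}\parbox{0.92\textwidth}{\small
A short proof is given of the theorem of Kunzinger and Popovych that describes the differential functions
in two independent variables admitting a two-dimensional singular module of vector fields of a given co-order.
The module is tested on one explicit pencil of vector fields,
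which reduces the theorem to the linear independence of monic polynomials of distinct degrees.
The same lemma gives the version for differential equations.
A direct derivation of the `no-go' theorem for co-order one is included.
}\par\vspace{3mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

When the nonclassical method of Bluman and Cole~\cite{BC} is applied to the heat equation,
the operators with zero coefficient of~$\p_t$ behave unlike all others.
They obey a single determining equation, and solving it amounts to solving the heat equation itself~\cite{FSSP}.
The same is true for every $(1+1)$-dimensional evolution equation~\cite{ZL}.
Kunzinger and Popovych~\cite{KP} traced this `no-go' phenomenon to the presence of a \emph{singular module},
a two-dimensional module of vector fields each of which lowers the order of the equation through its invariant surface condition.

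Their main structural result, \cite[Theorem~1]{KP}, determines when such a module exists.
An $r$th order differential function has a singular module of co-order~$k$ exactly when,
after a point transformation, it is a function of~$x=(x_1,x_2)$ and of the expressions
\[
D_1^a(\xi D_1+D_2)^bu,\qquad a\leqslant k,\quad a+b\leqslant r,
\]
where $\xi\in\{0,u\}$ and the value $a=k$ really occurs.
Sufficiency is essentially a substitution, and the work lies in necessity.

In~\cite{KP} necessity is proved with the general element $Q^\zeta=\xi\p_1+\p_2+\zeta(x,u)\p_u$ of the module.
One first finds which derivatives of~$\zeta$ remain free when the invariant surface condition is required to hold at a given jet.
One then needs that the nonlinear expressions $\p_u(Q^\zeta)^bu$, $b\geqslant1$, can be varied independently by means of these derivatives.
Finally, one splits with respect to them in each step of a descending induction.
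Boyko, Kunzinger and Popovych extended the theorem to more independent variables~\cite[Theorem~19]{BKP},
again working with a family parameterized by an arbitrary function.
We know of no other proofs.

The purpose of this paper is to show that the arbitrary function can be replaced by one constant.
Given a function $f(x)$, we use only the pencil of vector fields~$Q^\zeta$ with
\begin{equation}\label{EqPencil}
\zeta=\xi f_1+f_2+c\,(u-f),\qquad c\in\mathbb R.
\end{equation}
The reason is easiest to see for $\xi=0$.
All the functions $u=f+\varepsilon x_1^me^{cx_2}$ are then $Q^\zeta$-invariant, and for $m>k$ they have the same $k$-jet at the origin.
If $Q^\zeta$ lowers the order of~$L$ to at most~$k$, the value of $L[u]$ at the origin is therefore independent of~$\varepsilon$.
Differentiation at $\varepsilon=0$ gives $\sum_bL_{u_{m,b}}c^b=0$, where $u_{m,b}=\p_1^m\p_2^bu$.
Since $c$ is arbitrary, all $L_{u_{m,b}}$ vanish.
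This is the classical device of reading off the symbol of a linear operator from its action on exponentials.

The pencil works equally well for any~$\xi$, with the following gains.
\begin{itemize}\itemsep=0ex
\item
The analysis of free derivatives of~$\zeta$, the independence argument and the descending induction all disappear.
It remains to observe that a polynomial in~$c$ is nonzero.
\item
One lemma gives the exact co-order, both for differential functions and for differential equations.
\item
The theorem is slightly strengthened, since singularity has to be assumed only for a finite-dimensional family of vector fields.
\end{itemize}
The definitions, the reduced form of modules and the adapted jet coordinates are those of~\cite{KP}.
The chain rule expression in~\eqref{EqChainRule} also appears there, in the proof of Theorem~1 and in Note~1.
What is new is its evaluation on the pencil~\eqref{EqPencil}.
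No result of~\cite{KP} or~\cite{BKP} is assumed.

Section~\ref{SecModules} fixes the setting.
The main theorem is proved in Section~\ref{SecFunctions} and its version for equations in Section~\ref{SecEquations}.
Section~\ref{SecExample} illustrates the argument, and Section~\ref{SecCoOrder1} treats reductions to first-order ordinary differential equations.

\section{Singular vector fields and their modules}\label{SecModules}

All objects are smooth and all statements are local.
The jet space $J^r$ has the coordinates $x=(x_1,x_2)$ and $u_{a,b}=\p_1^a\p_2^bu$, $a+b\leqslant r$,
and $D_1$, $D_2$ are the total derivatives.
Subscripts of functions such as $f$, $\zeta$ and~$L$ indicate partial derivatives.
A differential function is a function on an open subset of a jet space.
Nonzero functions of $(x,u)$ have order~$0$, and the zero function has order~$-1$.
Throughout, $L$ is a differential function of order $r\geqslant1$.

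A vector field $Q=\xi^1\p_1+\xi^2\p_2+\eta\p_u$ on the space of $(x,u)$ with $(\xi^1,\xi^2)\ne(0,0)$
has the characteristic $Q[u]=\eta-\xi^1u_{1,0}-\xi^2u_{0,1}$.
Solutions of $Q[u]=0$ are called $Q$-invariant. Put
\[
\mathcal Q_{(r)}=\{D_1^aD_2^bQ[u]=0,\ a+b<r\}\subset J^r.
\]
This manifold consists of the $r$-jets of surfaces to which $Q$ is tangent up to order $r-1$.
Hence it is respected by point transformations and does not change when $Q$ is multiplied by a nonvanishing function.

\begin{definition}[\cite{KP}]
The \emph{singularity co-order} $\sco_LQ$ is the least order of a differential function that agrees with~$L$ on~$\mathcal Q_{(r)}$.
Let $M$ be a two-dimensional module, i.e., the span of two pointwise independent vector fields over the functions of $(x,u)$.
Then $\sco_LM$ is the maximum of $\sco_LQ$ over all $Q\in M$ with $(\xi^1,\xi^2)\ne(0,0)$.
The module is \emph{singular of co-order~$k$} for~$L$ if $\sco_LM=k<r$.
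\end{definition}

We recall three elementary facts from~\cite{KP}, with their proofs.

\medskip\noindent\emph{Reduced form.}
Choose an element of~$M$ transversal to the tangent plane of the jet under consideration, and straighten it to~$\p_u$.
After interchanging $x_1$ and~$x_2$ if necessary, $M$ becomes
\[
M^\xi=\langle\xi\p_1+\p_2,\ \p_u\rangle,\qquad \xi=\xi(x,u),
\]
the annihilator of $dx_1-\xi\,dx_2$.
If $\xi_u\equiv0$, i.e., if $M$ is closed under the Lie bracket, a change of~$x$ straightens $\xi\p_1+\p_2$ and gives $\xi=0$.
If $\xi_u\ne0$, taking $\xi$ as the new dependent variable gives $\xi=u$.
This normalization is available outside a nowhere dense set of jets,
namely those tangent to~$M$ and those over the boundary of $\{\xi_u=0\}$.
The words ``up to point transformations'' refer to neighbourhoods of the remaining jets, as they tacitly do in~\cite{KP}.

From now on $\xi(x,u)$ is arbitrary.
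The elements of~$M^\xi$ with $(\xi^1,\xi^2)\ne(0,0)$ are the nonvanishing multiples of the fields
\[
Q^\zeta=\xi\p_1+\p_2+\zeta\p_u,\qquad \zeta=\zeta(x,u).
\]

\noindent\emph{Adapted coordinates.} Put
\[
\omega_{a,b}=D_1^a(\xi D_1+D_2)^bu,\qquad
\Omega_{r,k}=(\omega_{a,b},\ a\leqslant k,\ a+b\leqslant r).
\]
The difference $\omega_{a,b}-u_{a,b}$ involves only $x$ and those $u_{a',b'}$ with $b'<b$ and $a'+b'\leqslant a+b$.
Thus $x$ and the $\omega_{a,b}$, $a+b\leqslant r$, are coordinates on~$J^r$.
The derivatives $L_{\omega_{a,b}}$ are taken in these coordinates.

\medskip\noindent\emph{Restriction.}
The equations of $\mathcal Q^\zeta_{(r)}$ express each $u_{a,b}$ with $b\geqslant1$ via derivatives with a smaller second index.
So $x,u_{0,0},\dots,u_{r,0}$ are coordinates on this manifold.
For every function $g(x,u)$ we have $(\xi D_1+D_2)g=Q^\zeta g-g_uQ^\zeta[u]$.
Applying this identity $b$ times and then applying $D_1^a$, we obtain
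\begin{equation}\label{EqRestriction}
\omega_{a,b}=D_1^a\bigl((Q^\zeta)^bu\bigr)\quad\mbox{on}\quad\mathcal Q^\zeta_{(r)}.
\end{equation}
Here $(Q^\zeta)^bu$ is a function of $(x,u)$, so the right hand side involves only $x,u_{0,0},\dots,u_{a,0}$.
Let $\hat L^\zeta(x,u_{0,0},\dots,u_{r,0})$ be the result of substituting~\eqref{EqRestriction} into~$L$,
i.e., the restriction of~$L$ to~$\mathcal Q^\zeta_{(r)}$.
The substitution does not raise the order of any differential function, and therefore
\[
\sco_LQ^\zeta=\ord\hat L^\zeta.
\]

\section{Singular modules of differential functions}\label{SecFunctions}

\begin{lemma}\label{LemmaPencil}
Let $z\in J^r$ be a point at which not all $L_{\omega_{a,b}}$ vanish,
and let $k$ be the largest~$a$ such that $L_{\omega_{a,b}}(z)\ne0$ for some~$b$.
Then there is a function~$\zeta$ with
$z\in\mathcal Q^\zeta_{(r)}$ and $\hat L^\zeta_{u_{k,0}}(z)\ne0$.
\end{lemma}

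\begin{proof}
Let $z$ be the $r$-jet of a polynomial~$f(x)$, and define $\zeta$ by~\eqref{EqPencil}.
The function~$f$ is $Q^\zeta$-invariant, so $z\in\mathcal Q^\zeta_{(r)}$ for every~$c$.

For $g=g(x,u)$, the derivative of $D_1^ag$ with respect to~$u_{k,0}$ is zero if $a<k$ and is $g_u$ if $a=k$.
Since $L_{\omega_{a,b}}(z)=0$ for $a>k$, the chain rule and~\eqref{EqRestriction} give
\begin{equation}\label{EqChainRule}
\hat L^\zeta_{u_{k,0}}(z)=\sum_{b=0}^{r-k}L_{\omega_{k,b}}(z)\,p_b(c),\qquad
p_b(c):=\p_u\bigl((Q^\zeta)^bu\bigr)\big|_z.
\end{equation}
Write $Q^\zeta=R+cV$, where $V=(u-f)\p_u$ and $R$ does not contain~$c$.
The coefficient of~$c^b$ in $(R+cV)^bu$ is $V^bu$, which equals $u$ for $b=0$ and $u-f$ for $b\geqslant1$.
Hence $p_b$ is a monic polynomial of degree~$b$.
The numbers $L_{\omega_{k,b}}(z)$ do not depend on~$c$ and are not all zero, so \eqref{EqChainRule} is a nonzero polynomial in~$c$.
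Take any $c$ that is not one of its roots.
\end{proof}

The second assertion of the next theorem is \cite[Theorem~1]{KP}.

\begin{theorem}\label{TheoremMain}
Let $0\leqslant k<r$.
The module $M^\xi$ is singular of co-order~$k$ for~$L$ if and only if
\begin{equation}\label{EqNormalForm}
L=\check L(x,\Omega_{r,k}),\qquad\mbox{where}\quad\check L_{\omega_{k,b}}\not\equiv0\quad\mbox{for some }b.
\end{equation}
Consequently, $L$ has a two-dimensional singular module of co-order~$k$ if and only if,
up to point transformations, it has the form~\eqref{EqNormalForm} with $\xi\in\{0,u\}$.
\end{theorem}

\begin{proof}
Let $\ell$ be the largest~$a$ such that $L_{\omega_{a,b}}\not\equiv0$ for some~$b$.
Condition~\eqref{EqNormalForm} says precisely that $\ell=k$.
By~\eqref{EqRestriction}, $\ord\hat L^\zeta\leqslant\ell$ for all~$\zeta$.
By Lemma~\ref{LemmaPencil}, applied at a point where some $L_{\omega_{\ell,b}}$ is nonzero, equality holds for some~$\zeta$.
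Thus $\sco_LM^\xi=\ell$, which proves the first assertion.
The second follows on passing to the reduced form of the module.
\end{proof}

The polynomial~\eqref{EqChainRule} has at most $r-k$ roots, which gives the following refinement.

\begin{corollary}
The co-order of~$M^\xi$ is attained at a field $Q^\zeta$ of the form~\eqref{EqPencil},
where $f$ is a polynomial of degree at most~$r$ and $c\in\{0,1,\dots,r\}$.
If these fields have co-order at most~$k$, then so does the whole module.
\end{corollary}

\begin{note}
Pencils also apply to involutive modules in more variables, cf.~\cite[Theorem~19]{BKP}.
Let the independent variables be $(x,y)$ with $y=(y_1,\dots,y_p)$,
let $M=\langle\p_{y_1},\dots,\p_{y_p},\p_u\rangle$, and write $u_{\alpha,\beta}=\p_x^\alpha\p_y^\beta u$.
Given a jet~$z$ of a function~$f(x,y)$, the fields $\p_{y_s}+(f_{y_s}+c_s(u-f))\p_u$ commute,
because in terms of $w=u-f$ they read $\p_{y_s}+c_sw\p_w$.
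Their prolonged invariant surface conditions are $w_{\alpha,\beta}=c^\beta w_{\alpha,0}$.
The restriction~$\hat L$ of~$L$ to this manifold therefore satisfies
\[
\hat L_{u_{\alpha,0}}(z)=\sum_\beta L_{u_{\alpha,\beta}}(z)\,c^\beta.
\]
If all these restrictions have order at most~$k$, then $L_{u_{\alpha,\beta}}=0$ whenever $|\alpha|>k$.
\end{note}

\section{Singular modules of differential equations}\label{SecEquations}

We identify the equation $\mathcal L$: $L=0$ with the zero set of~$L$ in~$J^r$.
In this section it is of maximal rank, i.e., $dL\ne0$ on~$\mathcal L$.
It is also understood to be an equation for~$u$ rather than a relation between $x_1$ and~$x_2$,
so that not all $L_{\omega_{a,b}}$ vanish identically on~$\mathcal L$.

\begin{definition}[\cite{KP}]
The \emph{weak singularity co-order} $\wsco_{\mathcal L}Q$ is the least order of a differential function~$\tilde L$
such that $L=\lambda\tilde L$ on~$\mathcal Q_{(r)}$ for a nonvanishing differential function~$\lambda$ of order at most~$r$.
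The co-order $\wsco_{\mathcal L}M$ and \emph{weakly singular} modules are defined from it as before.
\end{definition}

Taking $\xi\in\{0,u\}$ in the next statement gives \cite[Theorem~2]{KP}.

\begin{theorem}\label{TheoremWeak}
Let $0\leqslant k<r$.
The module $M^\xi$ is weakly singular of co-order~$k$ for~$\mathcal L$ if and only if locally
\begin{equation}\label{EqWeakNormalForm}
L=\Lambda\,\check L(x,\Omega_{r,k}),
\end{equation}
where $\Lambda$ is a nonvanishing differential function of order at most~$r$
and some $\check L_{\omega_{k,b}}$ is nonzero at some point of~$\mathcal L$.
\end{theorem}

\begin{proof}
Let $\ell$ be the largest~$a$ such that some $L_{\omega_{a,b}}$ does not vanish identically on~$\mathcal L$.
At any point of~$\mathcal L$, maximal rank gives $L_y\ne0$ for one of the coordinates~$y$ in the list $(x,\Omega_{r,\ell})$.
Near this point $\mathcal L$ is the graph $y=H$ of a function of the other coordinates,
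and $H_{\omega_{a,b}}=-(L_{\omega_{a,b}}/L_y)|_{y=H}=0$ for $a>\ell$.
Hadamard's formula
\[
L=\Lambda\,(y-H),\qquad \Lambda=\int_0^1L_y\big|_{y\to H+t(y-H)}\,dt\ne0,
\]
is then a representation~\eqref{EqWeakNormalForm} with $\ell$ in place of~$k$.
Off~$\mathcal L$ one can take $\check L=1$.
By~\eqref{EqRestriction}, $\wsco_{\mathcal L}M^\xi\leqslant\ell$.

Next, choose $z\in\mathcal L$ at which some $L_{\omega_{\ell,b}}$ is nonzero, and take $\zeta$ from Lemma~\ref{LemmaPencil}.
Suppose that $L=\lambda\tilde L$ on~$\mathcal Q^\zeta_{(r)}$ near~$z$, with $\lambda\ne0$ and $\ord\tilde L<\ell$.
The restriction of~$\tilde L$ vanishes at~$z$ and does not involve~$u_{\ell,0}$.
The product rule gives $\hat L^\zeta_{u_{\ell,0}}(z)=0$, contrary to the choice of~$\zeta$.
Hence $\wsco_{\mathcal L}M^\xi=\ell$.

Finally, any representation~\eqref{EqWeakNormalForm} gives $L_{\omega_{a,b}}=\Lambda\check L_{\omega_{a,b}}$ on~$\mathcal L$.
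So the condition in the theorem holds if and only if $k=\ell$.
\end{proof}

\begin{note}
The inequality $\check L_{\omega_{k,b}}\ne0$ in \cite[Theorem~2]{KP} has to be read on~$\mathcal L$, as above.
For instance, $L=e^{u_{2,0}}(u_{1,0}-u_{0,3})$ has the form~\eqref{EqNormalForm} with $\xi=0$ and $k=2$,
whereas $\wsco_{\mathcal L}M^0=1$.
\end{note}

\section{Example: wave equations}\label{SecExample}

For $L=u_{1,1}-F(u)$ and $\xi=0$ we have $\hat L^\zeta=\zeta_1+\zeta_uu_{1,0}-F$.
The polynomial~\eqref{EqChainRule} is~$c$, and $\sco_LM^0=1$.
Its root $c=0$ gives fields with $\zeta_u=0$, which are the fields of lower co-order found in \cite[Section~6]{KP}.

For a module that is not closed under the Lie bracket, take $\xi=u$ and the Hunter--Saxton equation,
\[
L=D_1(uu_{1,0}+u_{0,1})-\tfrac12u_{1,0}^2=\omega_{1,1}-\tfrac12\omega_{1,0}^2.
\]
Here $\hat L^\zeta_{u_{1,0}}=\zeta_u-u_{1,0}$, and $\zeta_u=f_1+c$ on the pencil.
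At a jet of~$f$ the polynomial~\eqref{EqChainRule} is again~$c$, and $\sco_LM^u=1$.

\section{Reduction operators in modules of co-order~1}\label{SecCoOrder1}

A vector field $Q$ is a \emph{reduction operator} of~$\mathcal L$
if its $r$th prolongation~\cite{Olver} satisfies $Q_{(r)}L=0$ on $\mathcal L\cap\mathcal Q_{(r)}$, see~\cite{KP,ZTP}.
Let $\sco_LM^\xi=1$, so that $\hat L^\zeta=\hat L^\zeta(x,u,u_{1,0})$ for all~$\zeta$.
The field $Q^\zeta$ is \emph{ultra-singular} if $\hat L^\zeta\equiv0$.

As in \cite[Section~8]{KP}, whenever $\sco_LQ^\zeta=1$ we work near a zero of~$\hat L^\zeta$
and assume that $\hat L^\zeta_{u_{1,0}}\ne0$ there. Then
\[
\hat L^\zeta=\lambda\,(u_{1,0}-G),\qquad \lambda\ne0,
\]
for a function $G(x,u)$ determined by~$\zeta$. We put $P=\p_1+G\p_u$.
A one-parameter family of solutions is a family $u=f(x,\varkappa)$ with $f_\varkappa\ne0$, taken up to reparameterization.
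Equivalently, it is the family of level surfaces of a function $\Phi(x,u)$ with $\Phi_u\ne0$.

The following statement comprises \cite[Theorem~7]{KP} and its two corollaries.
The Frobenius theorem is used in~\cite{KP} for the last of these corollaries.
It in fact yields the whole statement, without the count of parameters made in \cite[Section~7]{KP}.

\begin{theorem}
Under the above assumptions the following holds.

1) A field $Q^\zeta$ of co-order~$1$ is a reduction operator of~$\mathcal L$ if and only if $\zeta$ satisfies the single equation
\[
E:=P\zeta-G\,P\xi-Q^\zeta G=0.
\]
This is the condition for the system $P\Phi=Q^\zeta\Phi=0$ to have a solution with $\Phi_u\ne0$.
Solving $\Phi(x,u)=\varkappa$ for~$u$ then gives a one-parameter family consisting of all $Q^\zeta$-invariant solutions of~$\mathcal L$.

2) For every one-parameter family of solutions of~$\mathcal L$ there is exactly one~$\zeta$ for which all its members are $Q^\zeta$-invariant.
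This $Q^\zeta$ is a reduction operator, and it is ultra-singular or of co-order~$1$.

In particular, if no $Q^\zeta$ is ultra-singular, the reduction operators $Q^\zeta$ of co-order~$1$
are in bijection with the one-parameter families of solutions of~$\mathcal L$.
\end{theorem}

\begin{proof}
Write $Q=Q^\zeta$.
The flow of~$Q$ preserves~$Q$, so $Q_{(r)}$ is tangent to~$\mathcal Q_{(r)}$.
Hence $Q_{(r)}L=Q_{(1)}\hat L^\zeta$ on~$\mathcal Q_{(r)}$.

1) Since $Q_{(1)}u_{1,0}=D_1\zeta-u_{1,0}D_1\xi$, we have $Q_{(1)}\hat L^\zeta=\lambda E$ for $u_{1,0}=G$.
Thus $Q$ is a reduction operator if and only if $E=0$.
On the other hand,
\[
[P,Q]=(P\xi)P+E\,\p_u,
\]
and $P$, $Q$, $\p_u$ are pointwise independent.
By the Frobenius theorem, two independent vector fields in three-space have a common local integral with nonzero differential
exactly when their bracket lies in their span.
So $E=0$ if and only if the required~$\Phi$ exists.
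A function is a $Q$-invariant solution of~$\mathcal L$ precisely when it satisfies $Q[u]=0$ and $u_{1,0}=G$.
This means that its graph is tangent to both $Q$ and~$P$, i.e., lies in a level surface of~$\Phi$.

2) The members of the family $\Phi=\varkappa$ are $Q$-invariant if and only if $Q\Phi=0$,
i.e., $\zeta=-(\xi\Phi_1+\Phi_2)/\Phi_u$.
As they solve~$\mathcal L$, we have $\hat L^\zeta(x,u,-\Phi_1/\Phi_u)=0$ for all $(x,u)$.
If $\hat L^\zeta$ does not involve~$u_{1,0}$, it therefore vanishes identically, and $Q_{(r)}L=0$ on~$\mathcal Q_{(r)}$.
Otherwise $G=-\Phi_1/\Phi_u$, so $P\Phi=0$ and part~1 applies.

The constructions in parts 1 and~2 are inverse to each other, which gives the bijection.
\end{proof}

\end{document}
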